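\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\title{Quotients of trees over a rational function field\\ via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a finite field $k=\FF_q$ and a place $p$ of degree $d$ of $F:=k(t)$. Write $\cO_{\{p\}}$ for the ring of rational functions that are regular away from $p$, and $X$ for the Bruhat--Tits tree at $p$. The group
$$\Gamma:=\PGL_2(\cO_{\{p\}})=\GL_2(\cO_{\{p\}})/k^*$$
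acts on $X$. The graph $\Gamma\backslash X$ was found by Serre \cite[Section~II.2.4]{Serre} for $d\le 4$, and by K\"ohl, M\"uhlherr and Struyve \cite{KMS} for every $d$.

This note gives a short proof of the theorem of \cite{KMS}, which is recalled in Section~\ref{statement}. We look at one vertex at a time. Its neighbors form the projective line over the residue field of $p$, and the $\Gamma$-orbit of a neighbor is determined by the least degrees of a fraction $u(t)/v(t)$ representing it. Fractions of small degree stay distinct modulo $p$, so it suffices to count them in $F$. That number does not depend on $p$, and we obtain it without computation by reducing modulo a different place, whose degree is chosen so that reduction is bijective (Section~\ref{basics}). Dividing by the order of the vertex stabilizer then gives the numbers of edges (Section~\ref{quotient}).

The proof in \cite{KMS} uses a second tree, strong approximation, an enumeration of double cosets based on the count of coprime polynomials in \cite{BB}, and a double cover when $d$ is even. Arenas-Carmona \cite{AC} determines the same graphs recursively in $d$, from a reciprocity law between the quotients at different places. The numbers of neighbors of each kind are also multiplicities of Hecke modifications, which Alvarenga \cite{Alv} and Alvarenga and Mo\c{c}o \cite{AM} study in arbitrary rank, the latter paper by means of Hall algebras. None of these tools is needed here. Apart from basic facts on line bundles over $\PP^1$, we use only Steinitz's theorem on modules over a Dedekind ring and the existence of irreducible polynomials of every degree over $k$.

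Several ingredients are taken from earlier work. The translation into vector bundles is Serre's \cite[Section~II.2.1]{Serre}. Passing from numbers of neighbors to numbers of edges through the vertex stabilizers is also the strategy of \cite{AC}, and the orbits of $\PGL_2(k)$ used in our Case~2 are listed in \cite[Subcase~3.c]{KMS}. The two halves of the proof of Lemma~\ref{fractions} are the familiar uniqueness and existence arguments for rational reconstruction, that is, Thue's lemma for polynomials (cf.\ \cite[Chapter~5]{GG}). The number they produce is a form of the known count of coprime pairs \cite{BB,GGR}. Our contribution is the observation that this one lemma, applied at two places, does all the counting.

\section{Statement of the Main Result and examples}\label{statement}

For $n,m\in\N_0$ put $l:=(d-n-m)/2$ and define the symmetric function
$$
e(n,m):=\begin{cases}
1 & \text{if $|n-m|=d$ or $n+m=d$,}\\
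q^{2l-1}+q^{2l-2} & \text{if $l\in\N$ and $n,m\ge1$,}\\
q^{2l-2} & \text{if $l\in\N$ and exactly one of $n,m$ is zero,}\\
(q^{d-2}+q)/(q+1) & \text{if $l\in\N$ and $n=m=0$,}\\
0 & \text{otherwise.}
\end{cases}
$$
Here $\N=\{1,2,\dots\}$. The fourth line occurs only for even $d$. Its value is $1$ for $d=2$ and $q(q^{d-3}+1)/(q+1)$ for $d>2$.

\noindent{\bf Main Theorem} (K\"ohl--M\"uhlherr--Struyve \cite{KMS}){\bf .}
{\em
\begin{enumerate}
\item For odd $d$, the graph $\Gamma\backslash X$ has vertices $X_n$ $(n\in\N_0)$, and $X_n$ is joined to $X_m$ by exactly $e(n,m)$ edges.
\item For even $d$, the graph $\Gamma\backslash X$ has vertices $X_n$, $X'_n$ $(n\in2\N_0)$, and $X_n$ is joined to $X'_m$ by exactly $e(n,m)$ edges. There are no other edges.
\end{enumerate}}

\paragraph{Examples.} The pictures show the vertices of index less than $d$ for $d=5$ (left) and $d=6$ (right). Labels are multiplicities. The dotted line at a vertex of index $n$ stands for a ray through vertices of indices $n+d,\ n+2d,\dots$

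\begin{center}
\begin{tikzpicture}[v/.style={inner sep=2pt},font=\footnotesize]
\node[v] (a0) at (0,1.2) {$X_0$};
\node[v] (a1) at (2,1.2) {$X_1$};
\node[v] (a2) at (2,-1.2) {$X_2$};
\node[v] (a3) at (0,-1.2) {$X_3$};
\node[v] (a4) at (3.3,1.2) {$X_4$};
\draw (a0) -- node[above] {$q^2$} (a1) -- node[right] {$q+1$} (a2) -- (a3) -- (a0);
\draw (a1) -- (a4);
\draw[dotted,thick] (a0) -- +(0,.9) (a1) -- +(0,.9) (a4) -- +(0,.9) (a2) -- +(0,-.9) (a3) -- +(0,-.9);
\begin{scope}[xshift=8.8cm]
\node[v] (b0) at (-1.5,1.2) {$X_0$};
\node[v] (c0) at (1.5,1.2) {$X'_0$};
\node[v] (b2) at (-1.5,-1.2) {$X_2$};
\node[v] (c2) at (1.5,-1.2) {$X'_2$};
\node[v] (c4) at (-2.7,0) {$X'_4$};
\node[v] (b4) at (2.7,0) {$X_4$};
\draw (b0) -- node[above] {$q^3-q^2+q$} (c0) -- (b4) -- (c2) -- node[below] {$q+1$} (b2) -- (c4) -- (b0);
\draw (b0) -- node[pos=.25,below left] {$q^2$} (c2);
\draw (c0) -- node[pos=.25,below right] {$q^2$} (b2);
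\draw[dotted,thick] (b0) -- +(0,.9) (c0) -- +(0,.9) (b2) -- +(0,-.9) (c2) -- +(0,-.9) (c4) -- +(-.9,0) (b4) -- +(.9,0);
\end{scope}
\end{tikzpicture}
\end{center}

(The picture for $d=6$ in the arXiv version of \cite{KMS} differs from ours, and from the theorem stated there.)

\section{Basics and Preliminaries}\label{basics}

After replacing $t$ by $1/t$ if necessary, $p$ is given by a monic irreducible polynomial $f\in k[t]$ of degree $d$. Let $\cO_p\subset F$ be its valuation ring, let $K:=k[t]/(f)$ be its residue field, and let $\theta\in K$ be the class of $t$. We identify $(u:v)\in\PP^1(K)$ with $u/v\in K\cup\{\infty\}$, and set $\deg 0=-\infty$.

\paragraph{Fractions of bounded degree.}
For $n,l\in\N_0$ let
$$R_{n,l}:=\{(u:v)\in\PP^1(F)\mid u,v\in k[t],\ \deg u\le n+l,\ \deg v\le l\}.$$

\begin{lemma}\label{fractions}
\begin{enumerate}
\item[(a)] If $d>n+2l$, then $(u:v)\mapsto(u(\theta):v(\theta))$, with $u,v$ as above, is a well-defined injection $R_{n,l}\to\PP^1(K)$.
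\item[(b)] The set $R_{n,l}$ has $q^{n+2l+1}+1$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No non-zero polynomial of degree at most $n+2l$ vanishes at $\theta$. Hence $(u(\theta),v(\theta))\ne(0,0)$, and for two pairs $(u,v)$, $(u',v')$ the polynomial $uv'-u'v$ vanishes at $\theta$ only if it is zero.

(b) The set $R_{n,l}$ does not depend on $f$, so to count it we may take $f$ irreducible of degree $d=n+2l+1$. Let $z\subset K^2$ be a $K$-line. The pairs $(u,v)$ obeying the degree bounds form a $k$-space of dimension $d+1$, while $K^2/z$ has dimension $d$ over $k$. So some non-zero pair has $(u(\theta),v(\theta))\in z$. Thus the injection in (a) is onto $\PP^1(K)$, which has $q^d+1$ elements.
\end{proof}

\paragraph{Vector bundles.}
On $\PP^1_k$ we take $\cO(j):=\cO(j\cdot\infty)$. Its global sections are the polynomials of degree at most $j$, and its fiber at $p$ is $K$.

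Every bundle $E$ of rank two on $\PP^1_k$ is isomorphic to $\cO(a)\oplus\cO(b)$ for unique integers $a\ge b$. This is classical (Dedekind--Weber, Grothendieck \cite{Gro}), and we recall the standard argument. Take $a$ maximal such that there is a non-zero map $\cO(a)\to E$. By maximality its cokernel is torsion-free, hence of the form $\cO(b)$. Since $H^0(E(-a-1))=0=H^1(\cO(-1))$, we get $H^0(\cO(b-a-1))=0$, so $b\le a$. Then $\mathrm{Ext}^1(\cO(b),\cO(a))=H^1(\cO(a-b))=0$ and the extension splits. For uniqueness, note that in any such splitting $a$ is this maximum and $a+b=\deg E$.

We call $a-b$ the \emph{gap} of $E$. It is unchanged when $E$ is tensored with a line bundle.

\paragraph{The tree $X$.}
A vertex of $X$ is a homothety class $[L]$ of $\cO_p$-lattices in $F^2$. Its neighbors are the classes $[L']$ with $fL\subsetneq L'\subsetneq L$, so they correspond to the lines in $L/fL$. Let $E_L$ be the subsheaf of the constant sheaf $F^2$ whose stalk is $L$ at $p$ and the standard lattice at every other place. We need three facts (cf.\ \cite[Section~II.2.1]{Serre}).
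\begin{enumerate}
\item[(i)] The isomorphisms $E_L\to E_{L'}$ are the $g\in\GL_2(\cO_{\{p\}})$ with $gL=L'$. Indeed, an isomorphism is an element of $\GL_2(F)$ that matches up all stalks.
\item[(ii)] If $L=h\cO_p^2$ with $h\in\GL_2(F)$, then $\deg E_L=-d\,\nu_p(\det h)$. Moreover $E_{fL}=E_L(-p)\cong E_L(-d)$.
\item[(iii)] Every bundle of rank two and of degree divisible by $d$ is isomorphic to some $E_L$. Indeed, its determinant is of the form $\cO(jp)$, so it is trivial away from $p$. By Steinitz's theorem, a finitely generated projective module with trivial determinant over the Dedekind ring $\cO_{\{p\}}$ is free. So the bundle itself is trivial away from $p$.
\end{enumerate}
The \emph{gap} of the vertex $[L]$ is that of $E_L$, and its \emph{type} is $(\deg E_L)/d$ modulo $2$. Both are $\Gamma$-invariant, and adjacent vertices have opposite types. An element of $\GL_2(\cO_{\{p\}})$ has determinant in $k^*$, so it fixes $[L]$ only if it fixes $L$. By (i), the stabilizer of $[L]$ in $\Gamma$ is therefore $\mathrm{Aut}(E_L)/k^*$.

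\section{The orbit space $\Gamma\backslash X$}\label{quotient}

\paragraph{Vertices of $\Gamma\backslash X$.}
By (i)--(iii), the orbits of vertices correspond to the pairs of integers $a\ge b$ with $d\mid a+b$, taken modulo $(d,d)$. Such a class is determined by its gap $n=a-b\in\N_0$ and its type $\varepsilon\in\Z/2\Z$, and these are subject only to $n\equiv\varepsilon d \pmod 2$. For odd $d$ there is thus one orbit $X_n$ for every gap $n\in\N_0$. For even $d$ the gap is even, and each $n\in2\N_0$ gives an orbit $X_n$ of type $0$ and an orbit $X_n'$ of type $1$.

\paragraph{Neighbors of a vertex.}
Fix a vertex $x=[L]$ of gap $n$. Tensoring with a line bundle, we replace $E_L$ by
$$E:=\cO(n)\oplus\cO,$$
which affects neither gaps nor automorphisms. The neighbors of $x$ are now the lines $z\in\PP^1(K)$ in the fiber $K^2$ of $E$ at $p$. The bundle of the neighbor $z$ becomes the subsheaf $E_z\subset E$ of sections whose value at $p$ lies in $z$. The stabilizer $\Gamma_x=\mathrm{Aut}(E)/k^*$ acts on $\PP^1(K)$ by M\"obius transformations. For $n=0$ it is $\PGL_2(k)$. For $n\ge1$ the automorphisms of $E$ are triangular, so $\Gamma_x$ has order $(q-1)q^{n+1}$ and acts by
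\begin{equation}\label{affine}
z\mapsto\alpha z+\beta(\theta),\qquad\alpha\in k^*,\quad\beta\in k[t],\quad\deg\beta\le n.
\end{equation}

Let $m(z)$ be the gap of $E_z$. As $\deg E_z=n-d$, we have $m(z)\equiv d-n\pmod 2$, and the larger summand of $E_z$ has degree $(m(z)+n-d)/2$. Hence $m(z)\ge d-n-2l$ if and only if $E_z(l)$ has a non-zero global section. Such a section is a non-zero pair of polynomials $(u,v)$ with $\deg u\le n+l$, $\deg v\le l$ and $(u(\theta),v(\theta))\in z$. So, for $l\in\N_0$ with $n+2l<d$,
\begin{equation}\label{key}
m(z)\ge d-n-2l\quad\Longleftrightarrow\quad z\text{ lies in the image of }R_{n,l}\to\PP^1(K).
\end{equation}

\begin{prop}\label{count}
Let $0\le m<d-n$ with $m\equiv d-n\pmod2$. The number of neighbors of $x$ of gap $m$ is $q^{d-m+1}-q^{d-m-1}$ if $m\ge1$, and $q^d-q^{d-1}$ if $m=0$.
\end{prop}

\begin{proof}
Let $1\le j\le d-n$ with $j\equiv d-n\pmod 2$. By (\ref{key}) and Lemma~\ref{fractions}, applied with $l=(d-n-j)/2$, exactly $q^{d-j+1}+1$ neighbors have gap at least $j$. All $q^d+1$ neighbors have gap at least $0$. Subtract the number for $j=m+2$ from the number for $j=m$.
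\end{proof}

\paragraph{Edges of $\Gamma\backslash X$.}
Since $\Gamma$ preserves types, the edges of $\Gamma\backslash X$ at the image of $x$ correspond to the $\Gamma_x$-orbits on $\PP^1(K)$. The other end of the edge given by $z$ is the vertex that has gap $m(z)$ and the type opposite to that of $x$. So we have to show that the neighbors of gap $m$ form $e(n,m)$ orbits. An edge can be counted from either end and $e$ is symmetric, so only two cases need to be considered.

\paragraph{Case 1: $n\ge1$.}
By (\ref{affine}), the point $\infty$ is fixed, and the orbit of $0$ is $V:=\{\beta(\theta)\mid\deg\beta\le n\}$. We have
$$E_\infty\cong\cO(n)\oplus\cO(-d),\qquad E_0\cong\cO(n-d)\oplus\cO.$$
These two orbits give one edge with $m=n+d$ and one with $m=|n-d|$, which is the first line in the definition of $e$. If $n\ge d-1$, then $V=K$ and there are no further neighbors, as required.

Let $n<d-1$. By (\ref{key}) with $l=0$, the points of $K\setminus V$ are exactly the neighbors of gap less than $d-n$. The group $\Gamma_x$ acts freely on them: if $\alpha z+\beta(\theta)=z$ with $z\notin V$, then $\alpha=1$, so $\beta(\theta)=0$ and $\beta=0$. By Proposition~\ref{count}, the number of orbits of gap $m=d-n-2l$, where $l\in\N$, is therefore
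$$
\frac{q^{n+2l+1}-q^{n+2l-1}}{(q-1)q^{n+1}}=q^{2l-1}+q^{2l-2}\quad\text{if }m\ge1,\qquad
\frac{q^{n+2l}-q^{n+2l-1}}{(q-1)q^{n+1}}=q^{2l-2}\quad\text{if }m=0.
$$

\paragraph{Case 2: $n=m=0$.}
For odd $d$ there is no such neighbor, since $m(z)\equiv d \pmod 2$. Let $d$ be even, so that $\FF_{q^2}\subseteq K$, and let $Z$ be the set of neighbors of gap $0$. It has $q^d-q^{d-1}$ elements by Proposition~\ref{count}, and it is disjoint from $\PP^1(k)$ by (\ref{key}) with $l=0$.

A point of $K$ fixed by a non-trivial element of $\Gamma_x=\PGL_2(k)$ has degree at most $2$ over $k$. Hence all orbits in $K\setminus\FF_{q^2}$ have length $q^3-q$. The set $\FF_{q^2}\setminus k$ is a single orbit, of length $q^2-q$, because the maps $z\mapsto\alpha z+\beta$ over $k$ are already transitive on it. This short orbit lies in $Z$, since $|Z|/(q^3-q)=q^{d-2}/(q+1)$ is not an integer. The number of orbits in $Z$ is thus
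$$1+\frac{(q^d-q^{d-1})-(q^2-q)}{q^3-q}=\frac{q^{d-2}+q}{q+1}.$$

\paragraph{Conclusion.}
In both cases the number of orbits is $e(n,m)$. Together with the list of vertices, this proves the Main Theorem.\qed

\end{document}
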